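\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{\z@}%
{-3.25ex plus -1ex minus -.2ex}{-0.3em}{\normalsize\bfseries}}
\makeatother
\swapnumbers
\theoremstyle{definition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\tC}{\widetilde C}
\newcommand{\hT}{\widehat T}

\begin{document}

\title{Prym varieties and the Abel--Jacobi map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Let $X$ be a polarized complex abelian variety. A homologically trivial $1$-cycle on $X$ has an Abel--Jacobi invariant. By hard Lefschetz we may view it, up to torsion, as a point of the intermediate Jacobian $J(H^3(X))$. The standard example is the cycle $C-C^-$ on a Jacobian, whose invariant is in general not torsion \cite{Ce}. Colombo and van Geemen \cite{CG} studied the span of all the cycles $n_*C$ and showed that it gives no further Abel--Jacobi invariants. On a very general abelian variety of dimension at least $4$, the primitive part of every invariant is torsion, by a theorem of Nori (see \cite{H}, \S 14).

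So a non-trivial invariant forces $X$ to be special. One would like to know how special, and whether the invariant alone produces a curve. We give a sharp answer for the kind of invariant that is carried by double covers. The result is a characterization of general Prym varieties, ramified or not, by algebraic cycles.

\subsection{}
An abelian variety $A$ of dimension $g$ is \emph{Hodge general} if its Hodge group is $\Sp_{2g}$. Its \emph{number of moduli} $m(A)$ is the least transcendence degree over $\QQ$ of a field of definition. Let $P^2(A)\subset H^2(A,\QQ)$ be the primitive part.

We say that an abelian variety $B$ is \emph{linked} to $A$ if $B$ is simple, is not isogenous to $A$, and some homologically trivial $1$-cycle on $A\times B$ has an Abel--Jacobi invariant whose component in
\[
J\bigl(P^2(A)\otimes H^1(B)\bigr)
\]
is not torsion. Nothing is assumed about the degree, the genus or the number of components of the cycle.

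If $\tC\to C$ is a double cover of a curve of genus $h\geq 2$, with Prym variety of dimension $g$, then there are $2(g+1-h)$ branch points. Such covers depend on $2g+h-1$ parameters.

\begin{Theorem}\label{thm}
Let $A$ be a Hodge general abelian variety of dimension $g\geq 2$, and let $B$ be an abelian variety of dimension $h$ linked to $A$.
\begin{enumerate}
\item We have $m(A)\leq 2g+h-1$.
\item If equality holds and $h\geq 2$, then there is a double cover $\tC\to C$ of smooth connected curves such that $A$ is isogenous to the Prym variety $P(\tC/C)$ and $B$ is isogenous to $J(C)$. In particular $h\leq g+1$.
\item Conversely, let $2\leq h\leq g+1$ and $2g+h-1\leq g(g+1)/2$. For a very general double cover with these invariants, $P(\tC/C)$ is Hodge general, $J(C)$ is linked to it, and equality holds.
\end{enumerate}
\end{Theorem}

(Part 1 is proved in \ref{ineq}, part 3 in \ref{conv}, and part 2 in section 3.)

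\subsection{}
Take $h=g+1$ and $g\geq 5$. The theorem then says that the Hecke translates of the classical Prym locus are the only Hodge general subvarieties of $\mathcal A_g$, of dimension at least $3g$, whose very general member is linked to an abelian variety of dimension at most $g+1$. The characterizations of Welters \cite{W} and of Grushevsky and Krichever \cite{GK} start from a curve of twice the minimal class, and from quadrisecants of the Kummer variety.

For $m(A)=g(g+1)/2$, part 1 reads $g+h>g(g-1)/2$. This is the bound of Pirola \cite{P} for the genus of a curve on a very general abelian variety, which is the closest earlier result that we know; see also \cite{NP} for Prym varieties. In that work the curve is given, while here it has to be constructed. Keast and Kerr \cite{KK} extended Nori's theorem to other Shimura varieties. The families in \ref{thm} can have large codimension and are not known in advance.

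Our results concern Abel--Jacobi invariants only. We do not settle the questions of \cite{CG} on cycles which are Abel--Jacobi equivalent to zero, and we do not classify the case of equality for $h=1$.

\subsection{}
Part 1 follows quickly from Griffiths transversality and the Ax--Schanuel theorem, used in the spirit of \cite{ACZ} and \cite{GZ}. Most of the paper is devoted to part 2. We restrict the normal function to the loci where one holomorphic form on $B$ has constant periods. There it defines commuting self-adjoint operators, whose eigenvectors are tangent directions of rank one. These sweep out a curve as the form varies. The curve carries natural differentials, which satisfy Rauch's variational formula, and this identifies their periods with those of $A$ and $B$. The main difficulty is to exclude degenerate curves.

The quantities we use are abstract versions of the adjoint forms of Collino and Pirola \cite{CP}. The structure in \ref{frob} is modelled on Dubrovin's Frobenius structure on Hurwitz spaces \cite{D}.

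\section{General results}

\subsection{}
Put $H_A=H^1(A)$, $H_B=H^1(B)$ and $M=P^2(A)\otimes H_B$. The Hodge group of $A\times B$ is the product of those of $A$ and $B$ (\cite{MZ}, 3.4). So $M$ is a simple Hodge structure, with $M^{3,0}\neq 0$. Algebraically trivial cycles therefore have torsion component in $J(M)$.

Choose an algebraically closed field of definition of $(A,B)$ of least transcendence degree $n$; thus $n\geq m(A)$. Our cycle is algebraically equivalent to one defined over this field. Spreading out, we obtain a smooth variety $S$ over $\overline\QQ$ of dimension $n$, and families $A_s$, $B_s$ with quasi-finite period map. They carry a non-torsion admissible normal function $\nu$ with values in $J(M)$. The pair $(A,B)$ is the fibre at a $\overline\QQ$-generic point. From now on we work over $\CC$, and we freely replace $S$ by dense open subsets and finite covers.

We call $s\in S$ \emph{very general} if it is Hodge generic for the sum of $H_A$, $H_B$ and the extension defined by $\nu$. At such a point the unipotent radical of the Mumford--Tate group is $M$.

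\subsection{}
Let $S_0$ be an irreducible analytic germ of positive dimension at a very general point $s$. Let $S'$ be its Zariski closure and $N$ the connected algebraic monodromy group of $S'$. By \cite{A}, $N$ is normal in the Mumford--Tate group. It acts non-trivially on $H_A\oplus H_B$, hence on $M$. Therefore $N\supset M$ and $N/M=N_A\times N_B$, where $N_A$ is trivial or equal to $\Sp(H_A)$.

Over a finite cover of the smooth part of $S'$ there is an algebraic $N$-torsor $\mathcal P$. Its points are the isomorphisms from the fibre at $s$ to the de Rham fibres which respect the $N$-invariant tensors. Parallel transport lifts $S_0$ to $\mathcal P$. We use the Ax--Schanuel theorem for admissible variations in the following form (\cite{BT}, Theorem 1.3, which builds on \cite{Ch}; see also \cite{GKl}). \emph{If the lift of $S_0$ lies in an algebraic subvariety of $\mathcal P$ of codimension $c$, then}
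\begin{equation}\label{AS}
c\leq \dim S'-\dim S_0 .
\end{equation}
Pulling back the Hodge filtration maps $\mathcal P$ equivariantly onto the $N$-orbit $\check D$ of the filtration at $s$. So \eqref{AS} also holds for subvarieties of $\check D$ which contain the period image of $S_0$.

\begin{Proposition}\label{ineq}
We have $n\leq 2g+h-1$. A subvariety through a very general point on which $B_s$ is constant has dimension at most $2g-1$. If $n=2g+h-1$, the monodromy of $H_B$ is Zariski dense in $\Sp(H_B)$.
\end{Proposition}
\begin{proof}
At a very general point $s$, take independent $a,b\in F^1H_A$ and a non-zero $\beta\in F^1H_B$, and extend them as flat sections. We claim that $s$ is an isolated point of the locus where all three stay in $F^1$.

Otherwise let $S_0$ be a component of this locus of positive dimension. The same conditions define a smooth germ in $\check D$, of some codimension $c$. Hence $\dim S'-\dim S_0\leq c$. Let $\nu$ also denote a local lift of the normal function to $M_\CC$. Since $d\nu\in F^1M$, the function $\la\nu,(a\wedge b)\otimes\beta\ra$ is constant on $S_0$. This is one more algebraic condition on $\check D$, because $N\supset M$. That contradicts \eqref{AS} and proves the claim.

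The pair $a,b$ imposes at most $2g-1$ conditions. Let $\mathfrak g$ be the monodromy Lie algebra of $H_B$ over $S$, and $\mathfrak g^{-1}$ its part which lowers the Hodge degree. Then $\beta$ imposes at most $\dim\mathfrak g^{-1}\beta\leq h$ conditions. This proves the first two statements, and \ref{thm}.1.

If $n=2g+h-1$, then $\mathfrak g^{-1}\beta=H^{0,1}(B_s)$ for all $\beta\neq0$. Take for $\beta$ a highest weight vector, of weight $\varpi$. The weight $-\varpi$ occurs in $H^{0,1}$, so $2\varpi$ is a root. This happens only if $\beta$ generates the standard representation of a symplectic factor of $\mathfrak g$. That representation contains $H^{0,1}$, so it is all of $H_B$.
\end{proof}

\subsection{}\label{conv}
We prove \ref{thm}.3. The very general Prym variety is Hodge general \cite{BP}. In the given range the Prym map is generically finite (\cite{B}, \cite{MP}), so $m(P)=2g+h-1$. The Jacobian $J(C)$ is simple, and differs from $P$ in its dimension or in its number of moduli.

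Choose a base point free pencil $\la a,b\ra$ of anti-invariant forms on $\tC$. The invariant classes $\xi\in H^1(T_{\tC})$ with $\xi a=\xi b=0$ form a space of dimension at least $h$. Take such a $\xi\neq0$. Its adjoint form $\omega$ is invariant. By \cite{CP}, $\omega$ is not zero, and the infinitesimal invariant of $\tC-\tC^-$ on $\xi\otimes(a\wedge b\wedge\bar\omega)$ is a non-zero multiple of $\int\omega\wedge\bar\omega$. As $a\wedge b$ is primitive and $\bar\omega\in H^1(C)$, the variety $J(C)$ is linked to $P$. \qed

\subsection{}\label{coord}
From now on $m(A)=n=2g+h-1$ and $h\geq2$. This forces $g\geq4$. We may assume that the period map of $A_s$ is an immersion. Then always $N_A=\Sp(H_A)$, and $N_B$ is trivial or equal to $\Sp(H_B)$.

Work on a small ball in $S$, which we shrink as needed. Choose flat Lagrangian splittings $H_A=E\oplus V$ and $H_B=E_B\oplus V_B$, with $V=E^*$ and $V_B=E_B^*$. The Hodge filtrations consist of the vectors
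\[
\hat a=a+\tau a,\qquad \hat\beta=\beta+\sigma\beta,\qquad \tau\in\Sym^2V,\quad \sigma\in\Sym^2V_B .
\]
View $\nu$ as a trilinear form on $H_A\times H_A\times H_B$, alternating in the first two variables. Define $\mu_\beta\in\operatorname{End}E$ and $\lambda(a,b)\in E_B$ by
\[
y(\mu_\beta a)=\nu(\hat a,y,\hat\beta),\qquad z(\lambda(a,b))=\nu(\hat a,\hat b,z)\qquad(y\in V,\ z\in V_B).
\]
Transversality gives
\[
d\bigl(\nu(\hat a,\hat b,\hat\beta)\bigr)=d\tau(\mu_\beta a,b)-d\tau(\mu_\beta b,a)+d\sigma(\lambda(a,b),\beta).
\]
We identify a tangent vector $\xi\in T=T_sS$ with $\pa_\xi\tau\in\Sym^2V$. We write $\sigma_\xi$, $\mu_{\xi,\beta}$, $\lambda_\xi$ for the other derivatives. Since the form above is closed,
\begin{equation}\label{Phi}
\Phi(\xi,\eta)=\xi(\mu_{\eta,\beta}a,b)-\xi(\mu_{\eta,\beta}b,a)+\sigma_\xi(\lambda_\eta(a,b),\beta)
\end{equation}
is symmetric in $\xi,\eta$, for all $a,b,\beta$.

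The pair $(d\mu,d\lambda)$ represents the Griffiths infinitesimal invariant of $\nu$. Other representatives differ from it by terms which involve $\xi a$, $\xi b$ or $\sigma_\xi\beta$. For instance, if $\sigma_\xi\beta=0$, then $\mu_{\xi,\beta}$ changes by $\phi\circ\xi$ with $\phi\in\bigwedge^2E$. The objects $w$, $\Gamma$, $\alpha_A$, $\alpha_B$ of section 3 are not affected by such changes, and so they are algebraic over $S$.

For non-zero $a,\beta$, and for independent $a,b$, consider the maps
\[
\Pi_{a,\beta}=(\tau a,\ \sigma\beta,\ \mu_\beta a\bmod a),\qquad \Pi_{a,b}=(\tau a,\ \tau b,\ \lambda(a,b)).
\]
Both take values in a space of dimension $n$. Let $R_{a,\beta}$ and $R_{a,b}$ be the kernels of their differentials. The letter $\mathbf a$ will stand for either kind of pair.

\begin{Lemma}\label{trans}
Let $\Sigma$ be a locally closed complex submanifold of the space of pairs $(s,\mathbf a)$ which submerses to $S$. At a general point of $\Sigma$, no non-zero $\xi\in R_{\mathbf a}$ is tangent to $\Sigma$, where $\mathbf a$ is kept fixed. In particular $\dim R_{\mathbf a}\leq\operatorname{codim}\Sigma$ there.
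\end{Lemma}
\begin{proof}
Otherwise the map $(s,\mathbf a)\mapsto(\mathbf a,\Pi_{\mathbf a}(s))$ has fibres of positive dimension on an open subset of $\Sigma$. Then some $\Pi_{\mathbf a}$ is constant on a germ $S_0$ of positive dimension at a very general point.

On $\check D$ the coordinates $\tau$, $\lambda$ and $\mu$ are arbitrary, except that $\mu_\beta$ has trace zero. So is $\sigma$, unless $N_B$ is trivial. Thus fixing $\Pi_{\mathbf a}$ has codimension $n$ if $N_B\neq1$, and at least $2g-1$ if $N_B=1$. By \ref{ineq} this is at least $\dim S'$ in both cases, contrary to \eqref{AS}.
\end{proof}

A \emph{$\beta$-leaf} is a locus in $S$ on which $\sigma\beta$ is constant, so that $\hat\beta$ is flat. An \emph{$a$-leaf} is defined in the same way by $\tau a$.

\begin{Lemma}\label{dense}
\begin{enumerate}
\item Let $s$ be general and $0\neq y\in V$. For general $a,b\in y^\perp$, no non-zero quadric in $aE+bE$ is annihilated by $T$.
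\item Take a $\beta$-leaf through a very general point, on which $\sigma$ is not constant. Along it the pairs $(F^1H_A,F^1H_B)$ are Zariski dense among the pairs of Lagrangians whose second member contains $\hat\beta$. The points $(s,\hat\beta)$ are Zariski dense in the Hodge bundle of $B$ over $S$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. The independent pairs $(a,b)$ for which such a quadric exists form an algebraic family. It is the critical locus of the map $(s,a,b)\mapsto(\hat a,\hat b)$ to the variety of isotropic pairs, a map of relative dimension $h$. Suppose a component of this locus dominates $S$ and has codimension $c\leq h$. The map is nowhere submersive on it, so has fibres $S_0$ of dimension at least $h-c+1$. The lift of $S_0$ lies in a subvariety of $\mathcal P$ of codimension $2g-1+c$, which contradicts \eqref{AS}. Hence $c>h\geq2$. The pairs in $y^\perp$ have codimension $2$.

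2. The leaf has codimension at most $h$, and $N_B=\Sp(H_B)$. Its lift lies in the irreducible subvariety $\{\hat\beta\in F^1\}$ of $\mathcal P$, of codimension $h$. By \eqref{AS}, $S'=S$ and the lift is Zariski dense in this subvariety.
\end{proof}

\section{Proof of 1.3.2}

\subsection{}\label{pure}
Fix $\beta\neq0$. Put $T_\beta=\{\xi:\sigma_\xi\beta=0\}$ and $\hT_\beta=T_\beta\oplus\CC$. Give $W=E\oplus V$ the symmetric form $\la(e,y),(e_1,y_1)\ra=y(e_1)+y_1(e)$. On the product of the $\beta$-leaf with a line, with coordinate $c$, define
\[
Z_e=(\mu_\beta e+ce,\ \tau e)\in W\qquad(e\in E).
\]
The kernel of $dZ_e$ on $\hT_\beta$ projects isomorphically to $R_{e,\beta}$. The symmetry of \eqref{Phi} says that
\begin{equation}\label{sym}
\la dZ_e(k),dZ_f(l)\ra=\la dZ_f(k),dZ_e(l)\ra\qquad(k,l\in\hT_\beta).
\end{equation}

Call $k\neq0$ \emph{pure}, with direction $[y]\in\PP(V)$, if $dZ_e(k)=y(e)u$ for some $u$ and all $e$. The image of $k$ in $T$ is then a non-zero symmetric tensor of rank one. After scaling it is $y^2$, and $u=(d,y)$. So $[y]$ is a pure direction exactly when $y^2\in T_\beta$ and $\mu_{y^2,\beta}$ is a scalar on $y^\perp$. In that case put
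\[
w(y,\beta)=\la u,u\ra=2y(d).
\]
This is linear in $\beta$ and homogeneous of degree $2$ in $y$. By \eqref{sym}, the vectors $u$ of two different pure directions are orthogonal.

Call $\beta$ \emph{regular} if $R_{\omega,\beta}=0$ for some $\omega\in E$. A general $\beta$ is regular, by \ref{trans}. For regular $\beta$ the leaf is smooth of dimension $2g-1$, and we use $Z_\omega$ as coordinates on its product with the line. Put
\[
K_e=dZ_e\circ dZ_\omega^{-1}\in\operatorname{End}W .
\]
Then $K_\omega=1$, and by \eqref{sym} the $K_e$ are self-adjoint and commute. The pure vectors are their common eigenvectors.

\begin{Proposition}\label{frob}
For general $(s,\beta)$ there are $2g$ pure directions $[y_i]$, no three of them collinear. Normalize them by $w(y_i,\beta)=1$, and put $\xi_i=y_i^2$.
\begin{enumerate}
\item The $y_i$ span $V$. The $\xi_i$ span $T_\beta$, and the only relation between them is $\sum\xi_i=0$.
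\item On the $\beta$-leaf, $[\xi_i,\xi_j]=0$ and $\pa_{\xi_i}y_j\in\CC y_i$ for $i\neq j$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $X(s,\beta)\subset V$ be a holomorphic family of subspaces of dimension at most $2$. Lemma \ref{trans}, applied to the manifold $\{e\in X^\perp\}$, shows that for general $e\in X^\perp$ the map
\begin{equation}\label{inj}
\ker K_e\longrightarrow X^*,\qquad v\longmapsto\bigl(x\mapsto(\pa_vx)(e)\bigr)
\end{equation}
is injective. In particular no three pure directions are collinear.

Since $K_e$ is a self-adjoint Jacobian matrix, the form $\la(\pa_{v_1}K_e)v_2,v_3\ra$ is symmetric in $v_1,v_2,v_3$. It is linear in $e$, so it defines a $V$-valued form $c(v_1,v_2,v_3)$. If $K_eu=x(e)u$ for all $e$, then $x(\omega)=1$ and
\begin{equation}\label{der}
(\pa_vK_e)u+(K_e-x(e))\pa_vu=(\pa_vx)(e)\,u .
\end{equation}

Suppose an eigenvalue $x$ is multiple on an open set of pairs $(s,\beta)$. After shrinking, all data below are holomorphic. Apply \eqref{inj} to $X=\CC x$. For general $e\in x^\perp$ we get $\ker K_e=\CC u$, and also $\pa_ux\neq0$. So the space $W_2$ of vectors which every $K_e-x(e)$ maps into $\CC u$ has dimension $2$. It has a basis $u,u_1$ with
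\[
K_eu_1=x(e)u_1+x_1(e)u,\qquad x_1\neq0,\quad x_1(\omega)=0.
\]
Self-adjointness gives $\la u,u\ra=0$, hence $\la\pa_vu,u\ra=0$. Pairing \eqref{der} with $u$ and $u_1$ gives
\[
c(v,u,u)=0,\qquad c(v,u,u_1)=\la u,u_1\ra\,\pa_vx .
\]
As $\pa_ux\neq0$, the two values of $c(u,u,u_1)$ show that $\la u,u_1\ra=0$. Thus $(\pa_vK_e)u=0$ for $v\in W_2$. By \eqref{der} we get $\pa_vu\in W_2$ and $\pa_vx\in\CC x_1$ for these $v$. So $\pa_vx=0$ for some non-zero $v\in W_2$, and moreover \eqref{inj} for $X=\la x,x_1\ra$ maps $W_2\subset\ker K_e$ into a line. This is a contradiction.

There is therefore an orthonormal basis of eigenvectors $u_i=(d_i,y_i)$, with distinct eigenvalues $x_i=y_i/y_i(\omega)$. The vector $\pa/\pa c$ has coordinates $(\omega,0)=\sum y_i(\omega)u_i$, and $y_i(\omega)u_i$ has image $\xi_i$ in $T$. This proves 1.

For $k\neq j$, \eqref{der} gives $c(v,u_j,u_k)=\la\pa_vu_j,u_k\ra(x_j-x_k)$. If $i,j,k$ are distinct, $c(u_i,u_j,u_k)$ is thus a multiple both of $x_j-x_k$ and of $x_i-x_k$, so it is zero. Hence $\pa_{u_i}u_j\in\CC u_i$, and $\pa_{\xi_i}y_j\in\CC y_i$. It follows that $[\xi_i,\xi_j]$ lies both in $\la y_i^2,y_j^2\ra$ and in $\CC y_iy_j$. So it vanishes.
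\end{proof}

\subsection{}\label{Gamma}
We now let $\beta$ vary. Define
\[
\Gamma=\{[y]\in\PP(V):\ y^2\in T,\ \ \lambda_{y^2}(a,b)=0\ \text{ for all }a,b\in y^\perp\}.
\]
Since $R_{a,b}=0$ for general $a,b$, we have $\dim\Gamma\leq1$. For $\xi=y^2\in T$, $a,b\in y^\perp$ and any $\eta\in T$, the symmetry of \eqref{Phi} reads
\begin{equation}\label{dag}
\sigma_\xi(\lambda_\eta(a,b),\beta)=\eta(\mu_{\xi,\beta}a,b)-\eta(\mu_{\xi,\beta}b,a)+\sigma_\eta(\lambda_\xi(a,b),\beta).
\end{equation}
This has three consequences.

(i) \emph{If $\dim T_\beta=2g-1$, every pure direction lies in $\Gamma$.} Indeed only the last term of \eqref{dag} remains, and the $\sigma_\eta\beta$ fill $V_B$.

(ii) \emph{If $[y]\in\Gamma$ and $\sigma_{y^2}\beta=0$, then $[y]$ is a pure direction for $\beta$.} Indeed $T$ annihilates the quadric $(\mu_{\xi,\beta}a)b-(\mu_{\xi,\beta}b)a$. By \ref{dense}.1 this quadric is zero, so $\mu_{\xi,\beta}$ is a scalar on $y^\perp$.

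(iii) \emph{On a component of $\Gamma$ of dimension one, $\sigma_{y^2}=z^2$ for some $z\in V_B$.} The pairs $(a,b)$ with a common zero on the component form a divisor, so $\dim R_{a,b}=1$ at its general point. The vectors $\lambda_\eta(a,b)$ with $\eta a=\eta b=0$ therefore span a space of dimension at least $h-1$. By \eqref{dag}, $\sigma_{y^2}$ kills this space.

A point of $\Gamma$ is \emph{fixed} if $\sigma_{y^2}=0$. By (ii) there are finitely many fixed points. A component of dimension one is \emph{moving} if $[z]$ is not constant on it. For general $\beta$, the $[y_i]$ are the fixed points together with the zeros of $z(\beta)$ on the moving components. For a double cover these are the branch points and the zeros of $\beta$.

\begin{Lemma}\label{reg}
Let $\ell$ be a nowhere vanishing holomorphic function on $S$ with values in $V_B$. For general $s$, a general $\beta\in\ell^\perp$ is regular.
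\end{Lemma}
\begin{proof}
Suppose not. By \ref{trans}, for general $s$, $a$ and $\beta\in\ell^\perp$ the kernel of $dZ_a$ is spanned by one vector $k$, transversal to $\{\ell(\beta)=0\}$. By \eqref{sym}, every $dZ_e(k)$ is orthogonal to the image of $dZ_a$, and they are not all zero. So $\dim\hT_\beta=2g$, the image is a hyperplane $u^\perp$, and $k$ is pure, with a direction $[y]$ such that $y(a)=0$.

Thus the set of pure directions meets a general hyperplane in exactly one point. It contains a line $\PP(V_2)$, which lies in $\Gamma$ by (i). The vectors $u$ along this line are mutually orthogonal, hence isotropic. As $\dim\Gamma\leq1$, the line does not depend on $\beta$. So $\sigma_{y^2}=q(y)\ell^2$ for a quadratic form $q$ on $V_2$. The zeros of $q$ are fixed points, so $q\neq0$.

We claim that $q$ has no double zero. Suppose it has one at $t=0$, where $y(t)=p+tp_1$ parametrizes the line. Take a general $\gamma\in E_B$ and general $a(t),b(t)\in y(t)^\perp$. By \eqref{dag} and \ref{dense}.1, $\mu_{y(t)^2,\gamma}\,a(t)$ is a multiple of $a(t)$ modulo $t^2$, and $\sigma_{y(t)^2}\gamma\equiv0$ modulo $t^2$. So on $\hT_\gamma$ the determinant of $dZ_{a(t)}$ vanishes to second order. But by \ref{frob} this determinant is a product of distinct linear forms in $a$, and $p(a(t))$ has a simple zero. This proves the claim.

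Let $p,p_1$ now be the two zeros of $q$. The non-zero linear form $w(p_1,\cdot)$ vanishes on $\ell^\perp$, so it is a multiple of $\ell$. By \ref{frob}.2, the derivative of $p_1/\sqrt{w(p_1,\gamma)}$ along $p^2$ lies in $\CC p$, for general $\gamma$. Therefore $\pa_{p^2}\log w(p_1,\gamma)$ does not depend on $\gamma$, and $\pa_{p^2}\ell\in\CC\ell$. The same holds for $p_1^2$. So for general $t$ the vector
\[
\xi=(p+tp_1)(p-tp_1)
\]
is tangent to $\{\ell(\beta)=0\}$.

Fix $\beta\in\ell^\perp$, and a general $a$ vanishing on one factor $y$ of $\xi$. Let $L_0$ be the hypersurface $\ell(\beta)=0$ in the product of the $\beta$-leaf with the line. On $L_0$ let $y$ generate $V_2\cap a^\perp$, with corresponding vector $u$. Then $dZ_a(TL_0)=u^\perp$ and $\la u,u\ra=0$. Differentiating the pure vectors along $\PP(V_2)$ gives a lift $k_1$ of $\xi$ with $dZ_a(k_1)\in\CC u$. The exterior derivative of $\la u,dZ_a\ra=0$ now gives, for $k_2\in TL_0$,
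\[
\la\pa_{k_1}u,dZ_a(k_2)\ra=\la\pa_{k_2}u,dZ_a(k_1)\ra=0 .
\]
So $\pa_{k_1}u\in\CC u$, and $\pa_\xi y\in\CC y$. This applies to both factors of $\xi$, so $\pa_\xi V_2\subset V_2$. Then $\xi\in R_{a,b}$ is tangent to the manifold $\{a,b\in V_2^\perp\}$, contrary to \ref{trans}.
\end{proof}

\subsection{}\label{forms}
Let $C$ be a moving component. Let $\tC$ be the normalization of the curve
\[
\{[y:z]:\ [y]\in C,\ z^2=\sigma_{y^2}\}\subset\PP(V\oplus V_B).
\]
It has degree $2$ over $C$, and may be disconnected. Take a local parametrization $(y(t),z(t))$, put $\eta=y^2$, and write a prime for $d/dt$. By (ii) and the definition of $\Gamma$, near a general point there are linear maps $D_1,D_2$ with
\[
\mu_{\eta,\gamma}\,a=y(a)d_\gamma+z(\gamma)D_1a+(\text{scalar})\,a,\qquad \lambda_\eta(a,b)=y(a)D_2b-y(b)D_2a .
\]
Put $w(\gamma)=2y(d_\gamma)$ and $v=y\circ D_1+z\circ D_2$. Expanding \eqref{Phi} in $\bigwedge^2V\otimes V_B$ gives
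\[
0=\Phi(\eta,\eta')-\Phi(\eta',\eta)\equiv-(y\wedge y')\otimes w-(y\wedge v)\otimes z'+(y'\wedge v)\otimes z
\]
modulo $(y\wedge V)\otimes z$. Restrict this first to $y^\perp$ and then to $z^\perp$. We find a function $\kappa$ with
\begin{equation}\label{kappa}
v=\kappa y'\ \text{ on }y^\perp,\qquad w(y,\cdot)=-\kappa z'\ \text{ on }z^\perp .
\end{equation}
By \ref{frob}, $\kappa$ is not identically zero. The forms
\[
\alpha_A=y\,dt/\kappa,\qquad \alpha_B=z\,dt/\kappa
\]
do not depend on the parameter or on the scaling of $(y,z)$. They are rational $1$-forms on $\tC$ with values in $V$ and $V_B$. The involution of $\tC$ fixes $\alpha_B$ and changes the sign of $\alpha_A$.

We may assume that the curves $\tC$ form a smooth family over $S$, and that the zeros and poles of these forms are given by sections. From now on $t$ is a coordinate along the fibres, and $(y,z)$ is scaled so that $\kappa=1$.

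We also need a pairing on $T_a=\{\xi:\xi a=0\}$. On the $a$-leaf consider the exact forms
\[
X_b(\xi)=(\xi b,\ \lambda_\xi(a,b)),\qquad Y_\gamma(\xi)=(\mu_{\xi,\gamma}a,\ -\sigma_\xi\gamma).
\]
They take values in the dual spaces $a^\perp\oplus E_B$ and $(E/\CC a)\oplus V_B$. By \eqref{Phi}, $\la X_b(\xi),Y_\gamma(\zeta)\ra$ is symmetric in $\xi,\zeta$. If $y(a)=0$, then $X_b(\eta)=y(b)u$ and $Y_\gamma(\eta)=z(\gamma)u^*$ for vectors with $\la u,u^*\ra=v(a)=y'(a)$. The symmetry then provides a linear form $\chi$ on $T_a$ with
\begin{equation}\label{chi}
\la X_b(\zeta),u^*\ra=y(b)\chi(\zeta),\qquad \la u,Y_\gamma(\zeta)\ra=z(\gamma)\chi(\zeta),\qquad \chi(\eta)=y'(a).
\end{equation}
If $[x]\neq[y]$ is another zero of $a$ on a moving component, the first equation gives $\chi(x^2)=0$. So for general $a$ the zeros of $a$ on $C$ give independent vectors of $T_a$, and
\begin{equation}\label{deg}
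\deg C\leq\dim T_a=g+h-1 .
\end{equation}

\begin{Proposition}\label{rauch}
Let $[x]$ be a fixed point, or a general point of a moving component $C_1$. If $C_1=C$, assume that $C$ is not a line. Put $\xi=x^2$ and $\sigma_\xi=x_B^2$. Then there is a meromorphic function $r(t)$ such that
\[
\pa_\xi y\equiv(ry)'\bmod x,\qquad \pa_\xi z\equiv(rz)'\bmod x_B .
\]
\end{Proposition}
\begin{proof}
First let $[x]\in C_1$. Take a general point $t_0$ of $C$ and a general $a$ vanishing on $x$ and $y(t_0)$. Following these two zeros of $a$ extends $\xi$ and $\eta$ to vector fields on the $a$-leaf. Let a dot denote $\pa_\xi-r\pa_t$, the derivative which follows the second zero, and put $\zeta=[\xi,\eta]$. By exactness,
\[
X_b(\zeta)=\pa_\xi X_b(\eta)-\pa_\eta X_b(\xi),\qquad Y_\gamma(\zeta)=\pa_\xi Y_\gamma(\eta)-\pa_\eta Y_\gamma(\xi).
\]
Take $b\in x^\perp$ and $\gamma\in x_B^\perp$, and pair these equations with $u^*$ and $u$. The terms coming from $\pa_\eta$ drop out, since $\chi(\xi)=0$. By \eqref{chi} we obtain $\dot y\equiv my\bmod x$ and $\dot z\equiv m_1z\bmod x_B$, where
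\begin{equation}\label{mm}
m\,y'(a)=\chi(\zeta)-\la\dot u,u^*\ra,\qquad m_1\,y'(a)=\chi(\zeta)-\la u,\dot u^*\ra .
\end{equation}
In the same way $\pa_\eta x\in\la x,y\ra$. Hence $\zeta\in R_{a,b}$ for $b\in\la x,y\ra^\perp$. These pairs have codimension $2$, so $\zeta\in\la\xi,\eta\ra$ by \ref{trans}.

Now $\zeta\equiv2my^2$ modulo $xV$, and $\sigma_\zeta\equiv2m_1z^2$ modulo $x_BV_B$. Therefore $m=m_1$ and $\chi(\zeta)=2m\,y'(a)$. Adding the equations \eqref{mm} gives
\begin{equation}\label{norm}
(\pa_\xi-r\pa_t)\,y'(a)=2m\,y'(a).
\end{equation}
The vectors $x,y,y'$ are independent. So the relation $\pa_\xi y\equiv ry'+my$ determines $r$ and $m$ as meromorphic functions of $t$. Differentiate this relation in $t$ and evaluate on $a$ at $t_0$. The left side of \eqref{norm} becomes $(r'+m)y'(a)$. Thus $m=r'$, as required.

Now let $[x]$ be fixed, so $x_B=0$. Take a general $\beta$ vanishing on $z(t_0)$, and let the dot follow this zero along the $\beta$-leaf. By \eqref{kappa}, the corresponding vector of \ref{frob} is $y_j=y/\sqrt{-z'(\beta)}$. By \ref{frob}.2, $\dot y_j\in\CC x$. Since the $\xi_i$ commute and $\sigma_\xi=0$, the derivative of $\sigma_{\xi_j}=-z^2/z'(\beta)$ along $\xi$ is zero. So
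\[
\dot y\equiv my\bmod x,\qquad \dot z=mz,\qquad (\pa_\xi-r\pa_t)\,z'(\beta)=2m\,z'(\beta).
\]
The previous argument, with $z$ in place of $y$, gives $m=r'$.
\end{proof}

\subsection{}\label{pole}
Suppose $\alpha_A$ has a pole at $t=0$, say $y=p_0t^{-m}+\cdots$ with $m\geq1$. In \ref{rauch}, assume $[x]\neq[p_0]$. If $r$ had order at most $0$ at $t=0$, then $(ry)'$ would have a pole of order greater than $m$ modulo $x$, which $\pa_\xi y$ does not have. So $r(0)=0$. Writing $z=z_0t^k+\cdots$ and comparing leading terms, we get
\begin{equation}\label{lead}
\pa_\xi p_0\equiv(1-m)r'(0)\,p_0\bmod x,\qquad \pa_\xi z_0\equiv(1+k)r'(0)\,z_0\bmod x_B .
\end{equation}

\begin{Lemma}\label{line}
There is a moving component which is not a line.
\end{Lemma}
\begin{proof}
Let $\beta_0$ be regular, and let $[p]$ be a pure direction with $w(p,\beta_0)=0$. Its eigenvector is isotropic, so the eigenvalue is multiple. Hence two of the $[y_i]$ tend to $[p]$ when $\beta$ tends to $\beta_0$.

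Suppose there is no moving component. Then all $[y_i]$ are fixed points. Apply the remark to one of them, with $\beta_0$ general in the kernel of $w(p,\cdot)$. This $\beta_0$ is regular by \ref{reg}. We get a contradiction, since the fixed points are distinct and do not depend on $\beta$.

Suppose all moving components are lines. On such a line $z$ is an injective linear function of $y$, so the line contains no fixed point. For a linear parametrization, \eqref{kappa} shows that the poles of $\alpha_A$ are the points where $w(y,\cdot)$ vanishes on $z^\perp$. On a rational curve there must be a pole. Let $[p_0]$ be one, on the line $C$.

By \ref{reg} and the remark, a second moving line $C_1$ passes through $[p_0]$. Its form also has a pole there. Apply \eqref{lead} to $C$ with $[x]\in C_1$, and let $[x]$ tend to $[p_0]$. Then $\pa_{p_0^2}p_0$ lies in the span of $C_1$. By symmetry it lies in the span of $C$, hence in $\CC p_0$. So $p_0^2\in R_{a,b}$ is tangent to the manifold $\{a,b\in p_0^\perp\}$, contrary to \ref{trans}.
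\end{proof}

\begin{Proposition}\label{periods}
Let $C$ be a moving component which is not a line. Then $\alpha_A$ and $\alpha_B$ are holomorphic on $\tC$. For each locally constant class $\delta\in H_1(\tC)$ there is a flat section of $H_A\oplus H_B$ which equals $\int_\delta(\alpha_A,\alpha_B)$ modulo $F^1$.
\end{Proposition}
\begin{proof}
Proposition \ref{rauch} now applies to every $\xi_i$, for general $(s,\beta)$. Lemma \ref{dense}.2 also applies, because $\sigma_{\xi_i}\neq0$ for $[y_i]\in C$. The $\beta$-leaves are the fibres of the submersion $(s,\beta)\mapsto\hat\beta\in H_B$.

\emph{Step 1.} Let $p(s,\beta)\in V$ be holomorphic and non-zero. Assume that the line $\CC p$ does not depend on $\beta$, and that $\pa_{\xi_i}p=b_iy_i$ for all $i$. We show that $\CC p$ is the image of a flat line of $H_A$. If $p$ itself does not depend on $\beta$, it is the image of a flat vector.

By \ref{frob}.1, $\sum b_iy_i=0$. The relations between the $y_i$ form a space of dimension $g$, which contains the vectors $(y_i(e))_i$ for $e\in E$. So $dp=d\tau\,e$ along the leaf, for a unique function $e$. Differentiating gives
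\[
y_i(\pa_{\xi_j}e)\,y_i=y_j(\pa_{\xi_i}e)\,y_j .
\]
Hence $\pa_{\xi_j}e$ is killed by all $y_i$ with $i\neq j$. These span $V$, since $\sum y_i^2=0$. So $e$ and $\psi=p-\hat e\in H_A$ are constant on the leaves, and $\psi$ is a function of $\hat\beta$.

For each $s$ on the leaf, $d\psi$ maps $F^1H_B$ into $F^1H_A+\CC\psi$. By \ref{dense}.2, it maps $\hat\beta^\perp$ into $\CC\psi$. By \ref{contact}.1 the line $\CC\psi$ is constant. If $p$ does not depend on $\beta$, the same argument shows that $d\psi$ vanishes on $\hat\beta^\perp$, so $\psi$ is constant.

\emph{Step 2.} Since $z^2=\sigma_{y^2}$, a pole of $\alpha_B$ is a pole of $\alpha_A$. Suppose there is one, and use the notation of \ref{pole}. The $\xi_i$ with $[y_i]\neq[p_0]$ span $T_\beta$. By \ref{dense}.2, an algebraic function of $(s,\beta)$ which they all kill is constant. By \eqref{lead} applied to $z_0(\beta)$, this excludes $k=-1$. Put
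\[
p=p_0\,z_0(\beta)^{(m-1)/(k+1)} .
\]
By \eqref{lead}, $\pa_{\xi_i}p\in\CC y_i$ whenever $[y_i]\neq[p_0]$.

If $[p_0]$ is not a fixed point, Step 1 gives a flat line inside the algebraic subbundle $F^1H_A+\CC p_0$. This contradicts \eqref{AS} with $S_0$ open in $S$.

If $[p_0]=[y_j]$ is a fixed point, write $p=fy_j$. By \ref{frob}.2 the algebraic function $f$ is killed by all $\xi_i$ with $i\neq j$, so it is constant. Its degree in $\beta$ is $\frac{m-1}{k+1}+\frac12$, which forces $k=1-2m\leq-m$. But $\sigma_{p_0^2}=0$ gives $k>-m$. So there are no poles.

\emph{Step 3.} Take for $t$ a rational function on the family of curves. The function $r$ of \ref{rauch} is unique, hence single-valued away from finitely many points. Represent $\delta$ by loops avoiding these points. Then
\[
\pa_\xi\int_\delta\alpha_A\in\CC x,\qquad \pa_\xi\int_\delta\alpha_B\in\CC x_B .
\]
Step 1 gives the assertion for $\alpha_A$. The period $\int_\delta\alpha_B(\beta)$ is constant on the $\beta$-leaves, so it is a function $F(\hat\beta)$. It is linear on $F^1H_B$ for every $s$. By \ref{dense}.2 its Hessian vanishes on $\hat\beta^\perp$. By \ref{contact}.2 and homogeneity, $F$ is linear. This is the assertion for $\alpha_B$.
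\end{proof}

\subsection{}
We can now finish the proof. Take $C$ as in \ref{line}, and let $X$ be a connected component of $\tC$. No non-zero flat section lies in $F^1$, so the flat sections in \ref{periods} are unique. By analytic continuation they define a morphism of local systems
\[
\psi:\ H_1(X,\CC)\longrightarrow H_A\oplus H_B .
\]
A non-zero holomorphic form has a non-zero period, so both components of $\psi$ are non-zero. The local systems $H_A$ and $H_B$ are irreducible and not isomorphic. Hence $\psi$ is surjective, and $(\alpha_A,\alpha_B)$ embeds $E\oplus E_B$ in $H^0(K_X)$.

The resulting special linear system has dimension $g+h-1$, and it maps $X$ birationally onto its image in $\PP(V\oplus V_B)$. This image does not meet $\PP(V_B)$, because $z^2=\sigma_{y^2}$. Its degree is therefore $\deg(X/C)\cdot\deg C$, which is at most $2(g+h-1)$ by \eqref{deg}. By Clifford's theorem, equality holds and the system is the complete canonical system. So $X=\tC$ is connected of genus $g+h$, and $\psi$ is an isomorphism.

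The map $\psi$ identifies the anti-invariant part of $H_1(\tC,\CC)$ with $H_A$, and the invariant part with $H_B$. By construction it respects the Hodge filtrations. By Schur's lemma, each of these two maps is a multiple of a rational one. Thus $A_s$ is isogenous to the Prym variety of $\tC$ over the normalization of $C$, and $B_s$ is isogenous to the Jacobian of that normalization.

This holds on a dense open subset of $S$, so at some $\overline\QQ$-generic point $s$. There $(A_s,B_s)$ is conjugate to $(A,B)$ under an automorphism of $\CC$. This proves \ref{thm}.2. \qed

\section{Appendix}

\begin{Lemma}\label{contact}
Let $H$ be a symplectic vector space of dimension at least $4$, and let $F$ be holomorphic on a ball in $H\setminus\{0\}$.
\begin{enumerate}
\item If $dF$ vanishes on $\beta^\perp$ at every point $\beta$, then $F$ is constant.
\item If the Hessian of $F$ vanishes on $\beta^\perp$ at every point $\beta$, then $F$ is affine.
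\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\theta=\la\beta,\cdot\ra$. The symplectic form is not zero on $\beta^\perp$.

1. We have $dF=c\,\theta$. Restricting $d(c\,\theta)=0$ to $\beta^\perp$ gives $c=0$.

2. The Hessian has the form $\theta\otimes\ell+\ell\otimes\theta$. For $u,v,w\in\beta^\perp$ the third derivative of $F$ is then
\[
\la u,v\ra\ell(w)+\la u,w\ra\ell(v).
\]
It is symmetric and vanishes for $u=v=w$, so it is zero. Hence $\ell$ vanishes on $\beta^\perp$, and the Hessian is $c\,\theta\otimes\theta$. For $u,v\in\beta^\perp$ and arbitrary $w$ the third derivative is now $c\,\la u,v\ra\theta(w)$. Symmetry in $u$ and $v$ gives $c=0$.
\end{proof}

\end{document}
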